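\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\DeclareMathOperator{\dv}{div}

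\title{Optimal scaling for the nonlocal particle approximation of fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the deterministic particle method proposed by Carrillo, Esposito, Skrzeczkowski and Wu for $\partial_t\rho=\Delta\rho^m$, $m<1$, with $N$ particles and a heavy-tailed kernel of width $\eps$. Its convergence was known for $m$ close to $1$ and $N$ doubly exponential in a power of $1/\eps$. We prove that, for every $m\in((d-2)_+/d,1)$ and every initial probability measure, the particles can be initialised so that the method converges if and only if $N\eps^d\to\infty$. The range of exponents is optimal. It contains exponents for which the energy of every solution is infinite. If in addition $m\ge1/2$ and $\rho_0^{(m-1)/2}$ is Lipschitz, we obtain a H\"older stability estimate in $L^1$, uniform in $N$ and valid for all initial positions. It gives algebraic rates of convergence in $N$. For $m>d/(d+2)$ we also show that independent samples of a sufficiently smooth compactly supported datum converge under the optimal scaling. The proofs rest on a localised relative energy, a commutator estimate with logarithmic loss, and a virial inequality.
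\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many particles a deterministic blob method needs in order to approximate the fast diffusion equation
\begin{equation}\label{FDE}
\partial_t\rho=\Delta\rho^m=-\frac{m}{1-m}\dv(\rho\nabla\rho^{m-1})\quad\text{in }\Rd,\qquad m_c:=\frac{(d-2)_+}{d}<m<1. \tag{FDE}
\end{equation}
In this range every probability measure is the initial datum of a unique solution, and mass is conserved. Solutions develop heavy tails at once, which makes the equation of interest for sampling heavy-tailed distributions. The method is the gradient flow of the regularised energy $-\frac1{1-m}\int(V_\eps*\mu)^m$ among empirical measures:
\begin{equation}\label{P}
\dot x_i=v_t(x_i),\qquad v_t=\frac{m}{1-m}\nabla V_\eps*u_t^{m-1},\qquad u_t=V_\eps*\mu_t,\qquad \mu_t=\frac1N\sum_{i=1}^N\delta_{x_i(t)}. \tag{P}
\end{equation}
Here $V_\eps=\eps^{-d}V(\cdot/\eps)$ and $V$ is proportional to $(1+|x|^2)^{-\beta/2}$. The quantity $N\eps^d$ is the typical number of particles within one kernel width.

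\smallskip
Approximations of this type go back to Oelschl\"ager \cite{Oe} and to Lions and Mas-Gallic \cite{LMG}, who considered $m=2$. For smooth positive solutions and suitable kernels, \cite{Oe} already reaches the regime $N\eps^d\gg1$. The variational point of view was developed in \cite{CCP,BE,CEW}. Craig, Jacobs and Turanova \cite{CJT} included fast diffusion by regularising the nonlinearity as well; see \cite{CM} for numerical experiments.

The scheme \eqref{P} is due to Carrillo, Esposito, Skrzeczkowski and Wu \cite{CESW}. They prove the nonlocal-to-local limit for $m>d/(d+2)$ and data of finite entropy. For particles, \cite[Theorem 6.3]{CESW} gives narrow convergence of $\mu_t$ to $\rho_t$ when $\rho_0$ has compact support and finite entropy, $\mu_0$ is close enough to $\rho_0$, $\beta=1/(1-m)$, and
\begin{equation}\label{old}
dm^2+(3-d)m-2>0,\qquad N\simeq\exp\big(\exp(\eps^{-1/\gamma})\big),\quad 0<\gamma<\tfrac12 .
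\end{equation}
The first condition forces $m>(d+1)/(d+2)$. The second one comes from a modulus of geodesic convexity that degenerates as $\eps\to0$.

Two recent works reach the scaling $N\eps^d\to\infty$ for related problems. Kim and Park \cite{KP} treat $m\ge2$, for particles driven by a Brownian noise whose strength may vanish in the limit. They cover general data by a suitable choice of the initial laws, and their framework requires a superlinear energy. Deng, Gangbo and Wang \cite{DGW} allow $m>d/(d+2)$, but study the minimising movement scheme with a fixed time step, in which a global minimiser is taken at each step. We know of no convergence result for \eqref{P} under an algebraic relation between $N$ and $\eps$.

\smallskip
Our main result, Theorem~\ref{thm:main}, replaces \eqref{old} by a necessary and sufficient condition. For every $m\in(m_c,1)$, every $\beta>\max\{d+2,d/m\}$ and every probability measure $\rho_0$,
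\begin{equation}\label{iff}
\mu_t\to\rho_t\ \text{ for some choice of initial positions}\quad\Longleftrightarrow\quad N\eps^d\to\infty .
\end{equation}
No condition on the support, the moments or the entropy of $\rho_0$ is imposed. The range of $m$ cannot be enlarged (Remark~\ref{rem:range}).

Two further results show that natural initialisations converge. First, if $m\ge1/2$ and $\rho_0^{(m-1)/2}$ is Lipschitz, then for all $N$ and all initial positions
\begin{equation}\label{stab}
\sup_{t\in[0,T]}\|u_t-\rho_t\|_{L^1}\le C\big(\|u_0-\rho_0\|_{L^1}+\eps\big)^\kappa
\end{equation}
with $\kappa>0$ (Theorem~\ref{thm:stab}). The condition $m\ge1/2$ is automatic for $d\ge4$, and every solution of \eqref{FDE} satisfies the Lipschitz condition at all positive times. Second, for $m>d/(d+2)$, independent samples of a sufficiently smooth compactly supported datum converge whenever $N\eps^d\to\infty$ (Theorem~\ref{thm:iid}). For the exponents in \eqref{old} this covers every probability density of class $C^2_c$.

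\smallskip
Following \cite{Oe}, and like \cite{KP}, we compare $u_t$ directly with $\rho_t$ through the relative energy. Three difficulties have to be overcome. The first is that $\int\rho_t^m=\infty$ when $m\le d/(d+2)$, so the relative energy has to be localised. This creates a nonlocal energy flux, which is singular where $u_t$ is small. We absorb it in the dissipation of the particles (Lemma~\ref{lem:flux}). The second is that Oelschl\"ager's commutator estimate needs the Fourier transform of $z_j\partial_iV$ to be dominated by that of $V$, and this fails for the present kernel. We replace it by an estimate with a logarithmic loss (Lemma~\ref{lem:comm}) and conclude as in Yudovich's uniqueness argument \cite{Yu}. The third concerns necessity in \eqref{iff}, where every initial configuration has to be excluded. We use the self-decomposability of Student's law to prove a virial inequality (Lemma~\ref{lem:virial}). It shows that particles with $N\eps^d$ bounded spread more slowly than the solution.

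\smallskip
Some questions remain open. For rough data, the initial positions in \eqref{iff} are those of a regularised datum, selected by a diagonal argument. We do not know whether independent samples of an arbitrary density would do. We do not prove \eqref{stab} for $m<1/2$, where we only have a weighted version. Finally, the exponent $\kappa$ depends on $T$ and $\rho_0$, and we do not claim that it is optimal.

\smallskip
Section~\ref{sec:prelim} fixes the notation and collects facts on the kernel and on \eqref{FDE}. Section~\ref{sec:nonlocal} contains the basic properties of \eqref{P}. The stability estimates are proved in Section~\ref{sec:limit} and the equivalence \eqref{iff} in Section~\ref{sec:particles}. Section~\ref{sec:iid} deals with compactly supported data. Three auxiliary lemmas are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m_c<m<1$ and $0<\eps\le1$. Note that $m>m_c$ implies $2/(1-m)>d$. We write $\br{x}=\sqrt{1+|x|^2}$, $F_\eps=\eps^{-d}F(\cdot/\eps)$ for a kernel $F$, and $\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\diff x$. The open ball of radius $R$ centred at the origin is $B_R$, with $B_0=\emptyset$. We fix a radial $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. Narrow convergence in the space $\mP(\Rd)$ of probability measures is metrised by
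\[
\dBL(\mu,\nu)=\sup\Big\{\int\varphi\diff(\mu-\nu):\ \|\varphi\|_{L^\infty}\le1,\ \|\nabla\varphi\|_{L^\infty}\le1\Big\}.
\]
The kernel is the probability density
\begin{equation}\label{V}
V(x)=c_\beta\br{x}^{-\beta},\qquad \beta>\max\{d+2,\,d/m\}. \tag{V}
\end{equation}
Thus $\br{\cdot}^2V$ and $V^m$ are integrable. The condition $\beta>d+2/m$ of \cite{CESW} implies \eqref{V}. We have
\begin{equation}\label{gradV}
|\nabla^kV(z)|\le C_k\br{z}^{-k}V(z),\qquad |\nabla V_\eps(z)|\le \frac{C\,V_\eps(z)}{\eps+|z|}.
\end{equation}
The finer properties of $V$ that we need are the following.

\begin{lem}[Properties of the kernel]\label{lem:kernel}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $0<\widehat V(\xi)\le Ce^{-|\xi|/2}$ for all $\xi\in\Rd$.
\item Let $K^{ij}=\partial_i(z_jV)$. For every $\lambda\ge1$ there is a function $Q$ such that
\[
\int Q=0,\qquad \int\br{z}|Q(z)|\diff z\le C\lambda,\qquad \|K^{ij}-Q*V\|_{L^1}\le Ce^{-\lambda/2},
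\]
with $C$ independent of $\lambda$.
\item For $0<\eps'<\eps$ there is $\pi\in\mP(\Rd)$ such that $V_\eps=V_{\eps'}*\pi$.
\end{enumerate}
\end{lem}

We use the following classical facts on \eqref{FDE}; see \cite{HP,DK,DaK,Va}. For every finite nonnegative measure $\rho_0\ne0$ there is a unique nonnegative continuous distributional solution on $(0,\infty)\times\Rd$ with initial trace $\rho_0$. We call it \emph{the solution}. It is smooth and positive, conserves mass, and satisfies $\|\rho_t\|_{L^\infty}\le Ct^{-d/(2-d(1-m))}$, where $C$ depends on $\rho_0$ only through its mass. Locally bounded families of solutions are locally equicontinuous. For integrable data, the solutions form a strongly continuous, order-preserving contraction semigroup in $L^1$ that does not increase the $L^\infty$ norm.

\begin{lem}[Continuous dependence]\label{lem:cont}
If $\rho_0^j\to\rho_0$ narrowly in $\mP(\Rd)$, then for all $0<\tau<T$
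\[
\sup_{t\in[0,T]}\dBL(\rho^j_t,\rho_t)+\sup_{t\in[\tau,T]}\|\rho^j_t-\rho_t\|_{L^1}\to0 .
\]
\end{lem}

To a solution we associate $p=\rho^{m-1}$ and the velocity $b=\frac m{1-m}\nabla p$, so that
\begin{equation}\label{peq}
\partial_t\rho+\dv(\rho b)=0,\qquad \partial_tp=m\,p\Delta p-\frac m{1-m}|\nabla p|^2 .
\end{equation}
We also set
\[
a=\frac{d(1-m)}{2-d(1-m)},\qquad \mB(x)=\br{x}^{-2/(1-m)}.
\]

\begin{defn}
A positive integrable function $\rho_0$ is a \emph{regular datum} if $\ell:=\rho_0^{(m-1)/2}$ is Lipschitz on $\Rd$. We denote by $L\ge1$ a Lipschitz constant of $\ell$.
\end{defn}

The function $\ell$ is the local diffusion length of the equation. Examples of regular data are $\br{x}^{-\gamma}$ with $d<\gamma\le2/(1-m)$, and the convolutions of these functions with compactly supported probability measures.

\begin{lem}[Regular solutions]\label{lem:reg}
Let $\rho_0$ be a regular datum and $T>0$. Then $\inf\ell>0$, and there are $C>0$ and $\theta\in(0,\frac12)$ such that the following hold for $t\in(0,T]$.
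\begin{enumerate}[label=(\roman*)]
\item $C^{-1}\rho_0\le\rho_t\le C\rho_0$, and $\|\rho_t(\cdot-z)-\rho_t\|_{L^1}\le C|z|^\theta$ for all $z\in\Rd$.
\item With $\Lambda(t)=t^{\theta/2-1}$,
\[
\|b_t/\ell\|_{L^\infty}+\|\nabla b_t\|_{L^\infty}+[\nabla b_t]_{C^\theta}\le C\Lambda(t).
\]
\item Suppose also that $\rho_0$ is smooth and equal to a multiple of $\mB$ outside a compact set. Then (ii) holds with $\Lambda\equiv1$. If moreover $m\Delta p_0\le a/\tau$ for some $\tau>0$, then
\[
(1-m)\dv b_t=m\Delta p_t\le\frac a{t+\tau}.
\]
\end{enumerate}
\end{lem}

The last inequality is the Aronson--B\'enilan estimate \cite{AB}. Lemmas~\ref{lem:kernel}, \ref{lem:cont} and \ref{lem:reg} are proved in the appendix.

\begin{rem}
Every solution satisfies $m\Delta p\le a/t$ by \cite{AB} and $\partial_tp\ge-p/t$ by \cite{BC}. Hence \eqref{peq} gives $|\nabla\sqrt{p}|^2\le C/t$, and $\rho_t$ is a regular datum for every $t>0$.
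\end{rem}

\section{Nonlocal approximating system}\label{sec:nonlocal}

We write $X=(x_1,\dots,x_N)$ and
\[
E(X)=-\frac1{1-m}\int u^m,\qquad n=N\eps^d,\qquad \sigma=\eps^{-d}\min_i\mu_0(\{x_i(0)\}).
\]
Particles are allowed to coincide, so that $\sigma\ge1/n$. We omit the time index when no confusion can arise.

\begin{lem}[Well-posedness]\label{lem:wp}
System \eqref{P} reads $\dot X=-N\nabla E(X)$ and generates a smooth global flow of diffeomorphisms of $\R^{Nd}$. For all $t\ge0$, $i$ and $y$,
\begin{equation}\label{atom}
V_\eps(x_i-y)\,u(y)^{m-1}\le\sigma^{m-1}(V^m)_\eps(x_i-y),\qquad u^m\le n^{1-m}\,(V^m)_\eps*\mu .
\end{equation}
\end{lem}

\begin{proof}
Fix $N$ and $\eps$. By \eqref{gradV}, each derivative of $u(y)^m$ with respect to $X$ is bounded by a constant times $u(y)^m\le\sum_iV_\eps(y-x_i)^m$. Since $V^m$ is integrable, $E$ is smooth with bounded derivatives of all orders. Differentiation gives $-N\nabla_{x_i}E=v(x_i)$, and the first claim follows.

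By uniqueness and symmetry, particles that coincide initially do so at all times. Hence $u(y)\ge\sigma\eps^dV_\eps(y-x_i)$, which is the first inequality in \eqref{atom}. The second follows by averaging over $i$.
\end{proof}

Formally, solutions of \eqref{FDE} satisfy $\frac{\diff}{\diff t}\int|x|^2\rho=2d\int\rho^m$. The particles satisfy one half of this identity, with the same constant.

\begin{lem}[Virial inequality]\label{lem:virial}
For every configuration, $\int x\cdot v\diff\mu\le d\int u^m$.
\end{lem}

\begin{proof}
Let $s>1$. A change of variables gives
\[
-(1-m)E(sX)=s^{d(1-m)}\int(V_{\eps/s}*\mu)^m\le s^{d(1-m)}\int u^m .
\]
The inequality follows from Lemma~\ref{lem:kernel}(iii) and Jensen's inequality for the concave function $r\mapsto r^m$. Equality holds at $s=1$. It remains to compare the right derivatives at $s=1$ and to note that $-X\cdot\nabla E(X)=\int x\cdot v\diff\mu$.
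\end{proof}

\section{Nonlocal-to-local limit}\label{sec:limit}

In this section $\rho$ is the solution with a regular datum $\rho_0$. Unless stated otherwise, constants depend only on $d$, $m$, $\beta$, $\rho_0$ and $T$.

\subsection{The localised relative energy}
We set
\[
h=\frac{\rho^m-u^m+m\rho^{m-1}(u-\rho)}{1-m},\qquad \psi=\frac m{1-m}\big(p-u^{m-1}\big),\qquad \zeta=|\sqrt u-\sqrt\rho|,\qquad r=\frac u\rho,
\]
and $G=\{|r-1|\le\frac12\}$. Then $h=\rho^mg(r)$ with $g(r)=(1-m+mr-r^m)/(1-m)$. The function $g$ is strictly convex, has a double zero at $r=1$, equals $1$ at $r=0$ and grows linearly. It is therefore comparable to $(\sqrt r-1)^2$. Since $\psi=\frac{m}{1-m}p\,(1-r^{m-1})$, we obtain, with constants depending only on $m$,
\begin{gather}
C^{-1}p\,\zeta^2\le h\le Cp\,\zeta^2, \label{e1}\\
u|\psi|\le Ch\ \text{ outside }G,\qquad |\psi|\le Cp\,|r-1|\ \text{ and }\ |r-1|\sqrt\rho\le C\zeta\ \text{ on }G, \label{e2}\\
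u\psi^2\le C\,h\,q,\qquad\text{where }\ q=\begin{cases}p&\text{if }m\ge\frac12,\\ p+u^{m-1}&\text{if }m<\frac12.\end{cases} \label{e3}
\end{gather}
For \eqref{e3}, note that $r(1-r^{m-1})^2/g(r)$ is bounded for $r\ge\frac12$, and is at most $Cr^{2m-1}\le Cr^{m-1}$ for $r<\frac12$.

We split the particle velocity as $v=\tilde b+w$, where $\tilde b=V_\eps*b$ and $w=-\nabla V_\eps*\psi$. Given a weight $\phi$, we introduce the two commutators
\[
\mC=\dv\big(b\,u-V_\eps*(\tilde b\,\mu)\big),\qquad \mJ(x)=\int\nabla V_\eps(x-y)\big(\phi(y)-\phi(x)\big)\psi(y)\diff y .
\]
The local part of the next identity is the usual relative energy computation, see for instance \cite{LT}.

\begin{lem}\label{lem:id}
Let $\phi$ be positive, bounded and locally Lipschitz, with $\ell|\nabla\phi|/\phi$ bounded and $\phi\rho_0^m\in L^1$. Then $H(t)=\int\phi\,h_t$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$, and
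\begin{equation}\label{id}
H'\le\int h\big(b\cdot\nabla\phi+(1-m)\phi\dv b\big)+\int\phi\,\psi\,\mC+\int\frac{|\mJ|^2}{4\phi}\diff\mu .
\end{equation}
\end{lem}

\begin{proof}
For a fixed solution of \eqref{P} we have $u\lesssim\br{y}^{-\beta}$ and $|\partial_tu|+\br{y}|\nabla u|\lesssim u$ on $[0,T]$. By Lemma~\ref{lem:reg}, $|b|\lesssim\ell\lesssim\br{y}$ and $|\partial_t\rho|+\ell|\nabla\rho|\lesssim\rho$, locally uniformly for $t>0$. Hence all the integrands below are dominated by a multiple of the integrable function $\br{y}^{-\beta m}+\br{y}^{2-\beta}+\phi\rho_0^m$. For $\phi h$ this holds up to $t=0$. This justifies the computation.

We have $\partial_tu=-\dv(bu)+\mC-\dv V_\eps*(w\mu)$ and
\[
\partial_th=\psi\,\partial_tu-m\rho^{m-2}(u-\rho)\partial_t\rho,\qquad \nabla h=\psi\nabla u-m\rho^{m-2}(u-\rho)\nabla\rho .
\]
Using \eqref{peq} and the identity $u\psi-m\rho^{m-1}(u-\rho)=mh$, we find
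\[
\partial_th=-b\cdot\nabla h-m\,h\dv b+\psi\,\mC-\psi\dv V_\eps*(w\mu).
\]
Multiply by $\phi$ and integrate. The first two terms give the first integral in \eqref{id}. The last term gives
\[
\int w\cdot\nabla V_\eps*(\phi\psi)\diff\mu=\int\big(w\cdot\mJ-\phi|w|^2\big)\diff\mu\le\int\frac{|\mJ|^2}{4\phi}\diff\mu. \qedhere
\]
\end{proof}

For the rest of the section $\rho_0$ has mass one. Let $R\ge1$ and $D\ge0$ be such that $\ell\le R$ on $B_D$, and put
\begin{equation}\label{weight}
\phi(x)=\frac{e^{-\min\{|x|,D\}/R}}{(R+\ell(x))^2},\qquad W=\phi\,\ell^2\le1 .
\end{equation}
\emph{No constant below depends on $R$ or $D$.} By Lemma~\ref{lem:reg} and \eqref{e1},
\begin{equation}\label{w1}
|\nabla\log\phi|\le\frac{2+2L}{R+\ell},\qquad C^{-1}W\zeta^2\le\phi h\le CW\zeta^2 .
\end{equation}
Since $\ell$ is Lipschitz and bounded below, we also have
\begin{equation}\label{w2}
W(x)\le CW(y)\quad\text{and}\quad\rho_t(x)\le C\rho_t(y)\qquad\text{if }|x-y|\le1 .
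\end{equation}

\subsection{Commutator estimates}

\begin{lem}[Transport commutator]\label{lem:comm}
For all $\lambda\ge1$ and $t\in(0,T]$,
\[
\int\phi\,|\psi|\,|\mC|\le C\Lambda(t)\big(\lambda(H+\eps^\theta)+e^{-\lambda/2}\big).
\]
\end{lem}

\begin{proof}
With $z=y-x$,
\[
\mC(y)=u(y)\dv b(y)+\int\nabla V_\eps(z)\cdot\big(b(y)-\tilde b(x)\big)\diff\mu(x).
\]
Since $V$ is even, Lemma~\ref{lem:reg}(ii) gives $|\tilde b-b|\le C\Lambda\eps^{1+\theta}$. Therefore
\begin{equation}\label{taylor}
|b(y)-\tilde b(x)|\le C\Lambda(\eps+|z|),\qquad |b(y)-\tilde b(x)-(z\cdot\nabla)b(y)|\le C\Lambda(\eps+|z|)^{1+\theta}.
\end{equation}
Together with \eqref{gradV}, this yields
\begin{equation}\label{Cexp}
|\mC|\le C\Lambda u,\qquad \Big\|\mC-\sum_{i,j}\partial_jb_i\;K^{ij}_\eps*\mu\Big\|_{L^1}\le C\Lambda\eps^\theta .
\end{equation}
By the first bound and \eqref{e2}, the complement of $G$ contributes at most $C\Lambda H$. On $G$ we have $\phi|\psi|\le CW|r-1|\le C$. By the second bound in \eqref{Cexp}, it suffices to prove, for each $K=K^{ij}$, that
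\begin{equation}\label{goal}
\int_GW|r-1|\,|K_\eps*\mu|\le C\lambda(H+\eps^\theta)+Ce^{-\lambda/2}.
\end{equation}

Take $Q$ from Lemma~\ref{lem:kernel}(ii) and write
\[
K_\eps*\mu=(K-Q*V)_\eps*\mu+Q_\eps*\rho+Q_\eps*(u-\rho).
\]
The first term has $L^1$ norm at most $Ce^{-\lambda/2}$. Since $\int Q=0$, Lemma~\ref{lem:reg}(i) shows that the second has $L^1$ norm at most $C\lambda\eps^\theta$. The third contributes at most
\[
\int_G\int_{\Rd}W(y)\,|r(y)-1|\,|Q_\eps(y-y')|\,|u-\rho|(y')\diff y'\diff y .
\]
The region $|y-y'|>1$ gives at most $\int_{|z|>1/\eps}|Q|\le C\lambda\eps$. If $|y-y'|\le1$ and $y\in G$, we combine $|u-\rho|\le\zeta^2+2\zeta\sqrt\rho$ with \eqref{e2} and \eqref{w2} to get
\[
W(y)|r(y)-1|\,|u-\rho|(y')\le CW(y)\big(\zeta(y')^2+\zeta(y)\zeta(y')\big)\le C(W\zeta^2)(y)+C(W\zeta^2)(y').
\]
By \eqref{w1}, this region gives at most $C\|Q\|_{L^1}H\le C\lambda H$. This proves \eqref{goal}.
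\end{proof}

\begin{lem}[Energy flux]\label{lem:flux}
Assume that
\begin{equation}\label{cond}
e^{D/R}\,\eps^{\min\{2,\,\beta m-d\}}\le1,\qquad\text{and that}\quad m\ge\tfrac12\ \text{ or }\ \sigma^{m-1}\le R^2 .
\end{equation}
Then $\int\phi^{-1}|\mJ|^2\diff\mu\le CH$.
\end{lem}

\begin{proof}
Let
\[
\omega(x,y)=\frac{|\phi(x)-\phi(y)|^2}{|x-y|^2\,\phi(x)\phi(y)} .
\]
By \eqref{gradV}, \eqref{e3} and the Cauchy--Schwarz inequality,
\[
\frac{|\mJ(x)|^2}{\phi(x)}\le C\,\Big(V_\eps*\frac{\phi h}{u}\Big)(x)\;\Gamma(x),\qquad \Gamma(x)=\int V_\eps(x-y)\,\omega(x,y)\,q(y)\diff y .
\]
The integral of $V_\eps*(\phi h/u)$ with respect to $\mu$ equals $H$. It is thus enough to bound $\Gamma$ at the particles.

If $|x-y|\le(R+\ell(y))/(2L)$, then $R+\ell\ge(R+\ell(y))/2$ on the segment $[x,y]$. By \eqref{w1},
\[
|\log\phi(x)-\log\phi(y)|\le \frac{C|x-y|}{R+\ell(y)}\le C,\qquad\text{whence}\qquad\omega\le \frac{C}{(R+\ell(y))^2}.
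\]
Otherwise $|x-y|\ge R/(2L)$ and $\ell(y)\le2L|x-y|$, and
\[
\omega\le\frac1{|x-y|^2}\max\Big\{\frac{\phi(x)}{\phi(y)},\frac{\phi(y)}{\phi(x)}\Big\}\le\frac{e^{D/R}}{|x-y|^2}\Big(1+\frac{L|x-y|}R\Big)^2\le\frac{Ce^{D/R}}{R^2}.
\]
Since $p\le C\ell^2$, in both cases
\[
\omega\,p(y)\le C\big(1+e^{D/R}|x-y|^2\big),\qquad \omega\le CR^{-2}\big(1+e^{D/R}\mathbf 1_{\{|x-y|\ge1/(2L)\}}\big).
\]
The term $p$ in $q$ therefore contributes at most $C(1+e^{D/R}\eps^2)$ to $\Gamma$. The term $u^{m-1}$ is present only if $m<\frac12$. By \eqref{atom}, it contributes at most $C\sigma^{m-1}R^{-2}(1+e^{D/R}\eps^{\beta m-d})$ to $\Gamma(x_i)$. Both quantities are bounded under \eqref{cond}.
\end{proof}

\subsection{Stability estimates}

\begin{prop}[Weighted stability]\label{prop:weighted}
Let $\rho_0$ be a regular probability density and $T>0$. There are $C,\kappa>0$, depending only on $d,m,\beta,\rho_0,T$, with the following property. Let $R\ge1$ and $D\ge0$ be such that $\ell\le R$ on $B_D$, and define $W$ by \eqref{weight}. Then every solution of \eqref{P} for which \eqref{cond} holds satisfies
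\[
\sup_{t\in[0,T]}\int W\big(\sqrt{u_t}-\sqrt{\rho_t}\big)^2\le C\Big(\int W\big(\sqrt{u_0}-\sqrt{\rho_0}\big)^2+\eps\Big)^\kappa .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reg}(ii) and \eqref{w1}, the first integral in \eqref{id} is at most $C\Lambda H$. As $\Lambda$ is bounded below on $(0,T]$, Lemmas~\ref{lem:comm} and \ref{lem:flux} give
\[
H'\le C\Lambda(t)\big(\lambda(H+\eps^\theta)+e^{-\lambda/2}\big)\qquad\text{for all }\lambda\ge1 .
\]
Since $H\le C\int\zeta^2\le 2C$, there is a constant $C_1$ such that $Y=(H+\eps^\theta)/C_1$ takes values in $(0,1/e]$. Choosing $\lambda=2\log(1/Y)$ at each time, we obtain $Y'\le C\Lambda Y\log(1/Y)$. The function $\Lambda$ is integrable on $(0,T)$, so that
\[
Y(t)\le Y(0)^{\kappa_0},\qquad \kappa_0=\exp\Big(-C\int_0^T\Lambda\Big).
\]
By \eqref{w1}, the claim follows with $\kappa=\theta\kappa_0$.
\end{proof}

\begin{thm}[Stability in $L^1$]\label{thm:stab}
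Let $m\in(m_c,1)$ with $m\ge\frac12$, let $V$ satisfy \eqref{V}, and let $\rho_0$ be a regular probability density. For every $T>0$ there are $C>0$ and $\kappa\in(0,1)$ such that \eqref{stab} holds for all $N\ge1$, all $\eps\in(0,1]$ and all initial positions.
\end{thm}

\begin{proof}
Take $R=1$ and $D=0$. Then \eqref{cond} holds and $W$ is bounded below by a positive constant. We conclude by Proposition~\ref{prop:weighted}, since $\|\zeta\|_{L^2}^2\le\|u-\rho\|_{L^1}\le2\|\zeta\|_{L^2}$.
\end{proof}

\begin{cor}[Rates of convergence]\label{cor:rates}
In the setting of Theorem~\ref{thm:stab},
\[
\sup_{t\in[0,T]}\|u_t-\rho_t\|_{L^1}\le C\Big(\eps+\frac{\dBL(\mu_0,\rho_0)}\eps\Big)^\kappa .
\]
If the $x_i(0)$ are independent with law $\rho_0$, the expectation of the left-hand side tends to zero as $\eps\to0$ and $N\eps^d\to\infty$. If moreover $\rho_0$ has a finite moment of order $k>0$, this expectation is at most $C(\eps+(N\eps^d)^{-k/(d+2k)})^\kappa$.
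\end{cor}

\begin{proof}
Since $|\nabla\rho_0|\le C\rho_0$, we have $\|V_\eps*\rho_0-\rho_0\|_{L^1}\le C\eps$. By duality, $\|V_\eps*(\mu_0-\rho_0)\|_{L^1}\le C\dBL(\mu_0,\rho_0)/\eps$. This gives the first claim. For independent samples,
\begin{equation}\label{var}
\E u_0=V_\eps*\rho_0,\qquad \operatorname{Var}u_0(y)\le\frac1N\,V_\eps^2*\rho_0(y)\le\frac Cn\,V_\eps*\rho_0(y).
\end{equation}
Hence $\E\|u_0-\rho_0\|_{L^1}\le C\eps+C(M^d/n)^{1/2}+2\int_{|x|>M}\rho_0$ for every $M>0$. The other two claims follow by Jensen's inequality, with $M=n^{1/(d+2k)}$ for the last one.
\end{proof}

\section{Particle approximation for the fast diffusion equation}\label{sec:particles}

From now on $\eps\to0$ along a sequence, and $N=N(\eps)$. We first construct convergent initial positions. We place the particles in groups on a lattice. This keeps $\sigma$ bounded below, so that Proposition~\ref{prop:weighted} applies to all $m>m_c$.

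\begin{prop}\label{prop:lattice}
Let $d<\gamma<2/(1-m)$, and let $\rho_0$ be a regular probability density comparable to $\br{x}^{-\gamma}$. If $N\eps^d\to\infty$, then for all $T,\delta>0$ the initial positions can be chosen so that
\[
\limsup_{\eps\to0}\sup_{t\in[0,T]}\|u_t-\rho_t\|_{L^1}\le\delta .
\]
\end{prop}

\begin{proof}
Fix a large $R$, independent of $\eps$, and set $\lambda=\log^2R$ and $D=\lambda R$. At each point $x$ of $(\eps/\lambda)\mathbb Z^d\cap B_{2D}$ we put $\lfloor N(\eps/\lambda)^d\rho_0(x)\rfloor$ particles. Since $N\eps^d\to\infty$, the mass at $x$ is $(1+o(1))(\eps/\lambda)^d\rho_0(x)$, uniformly in $x$. The total mass used tends to $\int_{B_{2D}}\rho_0<1$. We put all remaining particles at one point of norm $3D$.

Let us check the hypotheses of Proposition~\ref{prop:weighted}. For small $\eps$ we have $\sigma\ge C^{-1}\lambda^{-d}D^{-\gamma}$. Since $\gamma(1-m)<2$, for large $R$
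\[
\sup_{B_D}\ell^2\le CD^{\gamma(1-m)}\le R^2,\qquad \sigma^{m-1}\le C\lambda^{d(1-m)}D^{\gamma(1-m)}\le R^2 .
\]
The first condition in \eqref{cond} holds for small $\eps$, because $R$ and $D$ are fixed.

Next we estimate the initial error. By Poisson's formula and Lemma~\ref{lem:kernel}(i), the function
\[
\Theta(z)=\lambda^{-d}\sum_{k\in\mathbb Z^d}V(z-k/\lambda)=\sum_{k\in\mathbb Z^d}\widehat V(2\pi\lambda k)\,e^{2\pi i\lambda k\cdot z}
\]
satisfies $|\Theta-1|\le Ce^{-\lambda}$. Uniformly for $y\in B_D$ we have $u_0(y)=\rho_0(y)\Theta(y/\eps)+o(1)$. Indeed, the sites at distance more than $\sqrt\eps$ from $y$ contribute $o(1)$ to both sides, and $\rho_0$ is uniformly continuous. Since $W\le1$, and $W\le e^{-\lambda}$ outside $B_D$, it follows that
\[
\int W\zeta_0^2\le\int_{B_D}|u_0-\rho_0|+2e^{-\lambda}\le Ce^{-\lambda}+o(1).
\]
On $B_R$ we have $W\ge C^{-1}R^{-2}$. Proposition~\ref{prop:weighted} then gives
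\[
\limsup_{\eps\to0}\sup_{t\in[0,T]}\|\zeta_t\|_{L^2(B_R)}^2\le CR^2e^{-\kappa\log^2R}.
\]
Finally, $u_t$ and $\rho_t$ have the same mass, so that by Lemma~\ref{lem:reg}(i)
\[
\|u_t-\rho_t\|_{L^1}=2\int(\rho_t-u_t)_+\le4\|\zeta_t\|_{L^2(B_R)}+C\int_{|x|\ge R}\rho_0 .
\]
As $C$ and $\kappa$ do not depend on $R$, it suffices to take $R$ large.
\end{proof}

For the converse we first show that the energy has a strict defect when $N\eps^d$ is bounded.

\begin{prop}\label{prop:gap}
Suppose that $N\eps^d$ is bounded, and that the $N$-point empirical measures $\mu$ converge narrowly to a positive, bounded, continuous probability density $\rho$. Then $u=V_\eps*\mu$ satisfies $\limsup\int u^m<\int\rho^m$.
\end{prop}

\begin{proof}
By \eqref{atom}, $\int u^m$ is bounded. If the claim fails, then $\int\rho^m<\infty$ and $\lim\int u^m\ge\int\rho^m$ along a subsequence. Define $h\ge0$ as in Section~\ref{sec:limit}, and let $\chi_j=\chi(\cdot/j)$. Since $u\to\rho$ narrowly, $\int\chi_j\rho^{m-1}(u-\rho)\to0$. Using \eqref{atom} again,
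\[
(1-m)\limsup\int\chi_jh\le\int\rho^m-\lim\int u^m+\limsup\int(1-\chi_j)u^m\le C\int(1-\chi_j)\rho .
\]
Letting $j\to\infty$, we see that $h\to0$ in $L^1_{\mathrm{loc}}$. By \eqref{e1} and the equality of the masses, $u\to\rho$ in $L^1$.

This strong convergence is impossible. Let $U$ be the uniform probability density on $B_\delta$. Since $\widehat V$ has no zero, Wiener's theorem \cite{Ru} says that $L^1*V$ is dense in $L^1$. Choose $F\in L^1$ with $\|U-F*V\|_{L^1}\le\frac14$. Then $|\int F-1|\le\frac14$ and $\|U_\eps*\mu-F_\eps*u\|_{L^1}\le\frac14$, while $F_\eps*u\to(\int F)\rho$ in $L^1$. Hence
\[
\limsup\|U_\eps*\mu-\rho\|_{L^1}\le\tfrac12 .
\]
However, $U_\eps*\mu$ vanishes outside a set of measure at most $N\eps^d|B_\delta|$. The same norm is thus at least $1-N\eps^d|B_\delta|\,\|\rho\|_{L^\infty}$, which is a contradiction for small $\delta$.
\end{proof}

\begin{thm}[Particle approximation of \eqref{FDE}]\label{thm:main}
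Let $d\ge1$ and $(d-2)_+/d<m<1$, and let $V$ satisfy \eqref{V}. Let $\rho$ be the solution of \eqref{FDE} with an arbitrary datum $\rho_0\in\mP(\Rd)$. The following are equivalent as $\eps\to0$.
\begin{enumerate}[label=(\alph*)]
\item $N\eps^d\to\infty$.
\item There are initial positions for which the solutions of \eqref{P} satisfy, for all $0<\tau<T$,
\[
\sup_{t\in[0,T]}\dBL(\mu_t,\rho_t)+\sup_{t\in[\tau,T]}\|V_\eps*\mu_t-\rho_t\|_{L^1}\to0 .
\]
\item There are $T>0$ and initial positions for which $\mu_t\to\rho_t$ narrowly for every $t\in[0,T]$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (c).

\smallskip
\noindent\underline{(a) implies (b).} Fix $\gamma\in(d,2/(1-m))$, and let $F$ be the probability density proportional to $\br{x}^{-\gamma}$. For large $j$, let $\rho_0^j$ be the convolution of $F_{1/j}$ with the normalised restriction of $\rho_0$ to $B_j$. Then $\rho_0^j\to\rho_0$ narrowly. Moreover, $\rho^j_0$ is comparable to $\br{x}^{-\gamma}$ and $|\nabla\rho_0^j|\le C_j\br{x}^{-\gamma-1}$, so it is regular. By Proposition~\ref{prop:lattice} there are numbers $\eps_j\downarrow0$ such that, for $\eps\le\eps_j$, some initial positions give
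\[
\sup_{t\in[0,j]}\|u_t-\rho^j_t\|_{L^1}\le1/j .
\]
We use these positions for $\eps\in(\eps_{j+1},\eps_j]$. Then (b) follows from Lemma~\ref{lem:cont} and $\dBL(\mu_t,u_t)\le C\eps$.

\smallskip
\noindent\underline{(c) implies (a).} Suppose that $n=N\eps^d$ is bounded along a subsequence, to which we restrict. For $\varphi\in C^2$ with bounded and uniformly continuous Hessian, let
\[
\mS_t[\varphi]=\frac{\diff}{\diff t}\int\varphi\diff\mu_t=\int\nabla\varphi\cdot v_t\diff\mu_t .
\]
Adding and subtracting $\nabla\varphi(y)$, and integrating by parts, we find
\[
\mS_t[\varphi]=\frac m{1-m}\iint\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot\nabla V_\eps(x-y)\,u(y)^{m-1}\diff y\diff\mu(x)+\frac1{1-m}\int u^m\Delta\varphi .
\]
By \eqref{gradV} and \eqref{atom}, uniformly in $t$,
\[
|\mS_t[\varphi]|\le Cn^{1-m}\iint(V^m)_\eps(x-y)\max_{[x,y]}|\nabla^2\varphi|\diff y\diff\mu_t(x)\le C\int|\nabla^2\varphi|\diff\mu_t+o(1),
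\]
with $C$ independent of $\varphi$. Now let $\varphi\in C_c^\infty$. We apply this bound to $\varphi-|x|^2/(2d)$, and Lemma~\ref{lem:virial} to $|x|^2/(2d)$. Put $P(t)=\limsup\int u_t^m$, and recall that $\int u_t^m$ is uniformly bounded. By (c) and Fatou's lemma,
\begin{equation}\label{test}
\int_0^T\!\!\int\rho^m\Delta\varphi=\lim\int_0^T\mS_t[\varphi]\diff t\le\int_0^TP(t)\diff t+C\int_0^T\!\!\int\Big|\nabla^2\varphi-\frac{\mathrm{Id}}d\Big|\,\rho .
\end{equation}

Let $\varphi_j\in C_c^\infty$ be the radial function with
\[
\nabla\varphi_j(x)=\frac xd\,\br{x/j}^{-d}\chi(x/M_j),\qquad M_j=j^{2/m}.
\]
The Hessians $\nabla^2\varphi_j$ are uniformly bounded and tend pointwise to $\mathrm{Id}/d$. Since $\dv(\frac xd\br{x/j}^{-d})=\br{x/j}^{-d-2}$, the negative part of $\Delta\varphi_j$ is at most $C(j/M_j)^d\mathbf 1_{B_{2M_j}}$. By H\"older's inequality,
\[
\int\rho_t^m(\Delta\varphi_j)_-\le C(j/M_j)^dM_j^{d(1-m)}=Cj^{-d}.
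\]
We may thus let $j\to\infty$ in \eqref{test}, using Fatou's lemma on the left and dominated convergence on the right. This gives
\[
\int_0^T\!\!\int\rho_t^m\diff x\diff t\le\int_0^TP(t)\diff t<\infty .
\]
But $P(t)<\int\rho_t^m$ for every $t\in(0,T]$, by Proposition~\ref{prop:gap}. This is a contradiction.
\end{proof}

\begin{rem}\label{rem:range}
The theorem cannot hold for $d\ge3$ and $m\le m_c$. In that case there is no solution with a Dirac mass as datum \cite{BF}. For $m<m_c$, even bounded compactly supported data vanish in finite time \cite{Va}, so the solution cannot be a narrow limit of probability measures at all times.
\end{rem}

\begin{rem}
The flow of \eqref{P} is continuous, so the initial positions in (b) can be taken pairwise distinct.
\end{rem}

\section{Extension to independent samples of compactly supported data}\label{sec:iid}

A compactly supported datum is not regular, and the exponent $\kappa$ degenerates when we approximate it by regular data. For random initial positions the commutator can instead be controlled through the entropy of the joint law of the particles. This idea is used by Kim and Park \cite{KP} for $m\ge2$, and the joint entropy appears in \cite{BBG} for Stein variational gradient descent. The growth of the relative energy is then governed by the Aronson--B\'enilan estimate. It is slow enough to let us remove the regularisation of the datum.

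In this section $m>d/(d+2)$. By H\"older's inequality,
\begin{equation}\label{mom}
\int F^{m'}\le C\Big(\int\br{x}^2F\Big)^{m'}\qquad\text{for }F\ge0\text{ and }\frac d{d+2}<m'<1 .
\end{equation}

\begin{lem}[A priori estimates]\label{lem:liou}
Let the $x_i(0)$ be independent, with a bounded compactly supported density $\rho_0$. Let $d/(d+2)<m'<m$ and $\mI(t)=\eps^2\int u_t^{m-2}|\nabla u_t|^2$. Then
\[
\sup_{t\in[0,T]}\int|x|^2\diff\mu_t\le C\quad\text{almost surely},\qquad \E\int_0^T\mI(t)\diff t\le C\big(\eps^2+n^{m'-m}\big),
\]
with a deterministic constant $C$ independent of $N$ and $\eps$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:virial} and \eqref{mom}, $\frac{\diff}{\diff t}\int|x|^2\diff\mu\le C(1+\int|x|^2\diff\mu)$. This proves the first bound.

Let $J$ be the Jacobian determinant of $X(0)\mapsto X(T)$, and let $\mathcal G$ be the standard Gaussian density on $\R^{Nd}$. By a change of variables, the expectation of $\mathcal G(X(T))J/\rho_0^{\otimes N}(X(0))$ is at most $1$. Jensen's inequality and the first bound give $\E\log J\le CN$. On the other hand, Liouville's formula and an integration by parts give
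\[
\frac{\log J}N=m\int_0^T\!\!\int u^{m-2}\Big(|\nabla u|^2-\frac1{N^2}\sum_i|\nabla V_\eps(y-x_i)|^2\Big)\diff y\diff t .
\]
We have $|\nabla V_\eps|\le CV_\eps/\eps$ and $V_\eps(y-x_i)/N\le\min\{u(y),C/n\}$. Hence
\[
\frac{\eps^2}{N^2}\int u^{m-2}\sum_i|\nabla V_\eps(y-x_i)|^2\diff y\le C\int u^{m-1}\min\{u,1/n\}\le Cn^{m'-m}\int u^{m'},
\]
and the last integral is bounded by \eqref{mom}.
\end{proof}

\begin{thm}[Independent samples]\label{thm:iid}
Let $d/(d+2)<m<1$ and let $V$ satisfy \eqref{V}. Let $\rho_0$ be a probability density such that $\rho_0^\delta\in C_c^2(\Rd)$ for some $\delta\in(0,1]$ with
\begin{equation}\label{delta}
\delta<\frac{2m}{d(1-m)}-1 .
\end{equation}
Let the $x_i(0)$ be independent with law $\rho_0$. If $\eps\to0$ and $N\eps^d\to\infty$, then for every $T>0$
\[
\E\sup_{t\in[0,T]}\|u_t-\rho_t\|_{L^1}\to0 .
\]
\end{thm}

The right-hand side of \eqref{delta} is positive exactly when $m>d/(d+2)$. The value $\delta=1$ is allowed when $m>d/(d+1)$.

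\begin{proof}
\noindent\underline{Step 1: The comparison solution.} Let $\eta\in(0,1)$. Below, $C$ is independent of $\eta$, while $C_\eta$ may depend on it. A nonnegative $f\in C_c^2$ satisfies $|\nabla f|^2\le Cf$. Applying this to $f=\rho_0^\delta$, we see that $\rho_0\in C^2_c$, with $|\nabla\rho_0|^2\le C\rho_0^{2-\delta}$ and $|\Delta\rho_0|\le C\rho_0^{1-\delta}$. On the support of $\rho_0$, the function $\rho_0+\eta\mB$ obeys the same two bounds and is at least $\eta/C$. Outside the support, $\Delta(\eta\mB)^{m-1}=2d\eta^{m-1}$. Hence $\Delta(\rho_0+\eta\mB)^{m-1}\le C\eta^{m-1-\delta}$ on $\Rd$.

Let $\bar\rho_0$ be the sum of $\eta\mB$ and a compactly supported mollification of $\rho_0$. If the mollification is close enough to $\rho_0$ in $C^2$, then
\[
\eta\mB\le\bar\rho_0\le C,\qquad |\bar\rho_0-\rho_0|\le C\eta\mB,\qquad m\Delta\bar\rho_0^{\,m-1}\le\frac a\tau,\quad \tau=C^{-1}\eta^{1-m+\delta}.
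\]
Let $\bar\rho$ be the solution with datum $\bar\rho_0$, to which Lemma~\ref{lem:reg}(iii) applies. We use the notation of Section~\ref{sec:limit} with $\bar\rho$ in place of $\rho$. Since $\mB^m$ is integrable, we can take $\phi\equiv1$ in Lemma~\ref{lem:id}. Then $\mJ=0$, and
\begin{equation}\label{ABG}
H'\le\frac a{t+\tau}H+\Big|\int\psi\,\mC\Big|,\qquad\text{so that}\qquad \sup_{[0,T]}H\le\Big(1+\frac T\tau\Big)^a\Big(H(0)+\int_0^T\Big|\int\psi\,\mC\Big|\Big).
\end{equation}

\smallskip
\noindent\underline{Step 2: The commutator.} For $M\ge1$ let $V^{(1)}=\chi(\cdot/M)V$ and $V^{(2)}=V-V^{(1)}$. Then $\mC=\dv F_1+\dv F_2$, where
\[
F_k(y)=\int V^{(k)}_\eps(y-x)\big(b(y)-\tilde b(x)\big)\diff\mu(x).
\]
By \eqref{gradV} and \eqref{taylor},
\[
|F_1|\le C_\eta M\eps\,u,\qquad |\dv F_2|\le C_\eta u_M,\qquad\text{where }u_M=(V\mathbf 1_{\{|z|\ge M\}})_\eps*\mu\le u .
\]
The field $F_1$ has compact support and $\nabla\psi=b+mu^{m-2}\nabla u$. By the Cauchy--Schwarz inequality and the moment bound,
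\[
\Big|\int\psi\dv F_1\Big|\le C_\eta M\eps\int\big(\br{y}u+u^{m-1}|\nabla u|\big)\le C_\eta M\big(\eps+\sqrt{\mI}\big).
\]
Moreover $\int\br{y}^2u_M\le CM^{d+2-\beta}$, so that by \eqref{mom}
\[
\int|\psi|\,|\dv F_2|\le C_\eta\int\big(\br{y}^2u_M+u_M^m\big)\le C_\eta M^{m(d+2-\beta)}.
\]
We let $\eps\to0$, using Lemma~\ref{lem:liou}, and then $M\to\infty$. This shows that $\E\int_0^T|\int\psi\,\mC|\to0$ for each fixed $\eta$.

\smallskip
\noindent\underline{Step 3: Conclusion.} By \eqref{e1} and $\zeta^2\le|u-\bar\rho|$,
\[
H(0)\le C\int(\eta\mB)^{m-1}|u_0-\bar\rho_0|\le C_\eta\int\br{x}^2|u_0-\rho_0|+C\eta^m\int\mB^m .
\]
The expectation of $\int\br{x}^2|u_0-\rho_0|$ tends to zero. Indeed, on a large fixed ball this follows from \eqref{var}, and outside it $u_0\le C\eps^{\beta-d}\br{x}^{-\beta}$. Thus \eqref{ABG} gives
\[
\limsup_{\eps\to0}\E\sup_{[0,T]}H\le C\eta^{\,m-a(1-m+\delta)},
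\]
and the exponent is positive exactly under \eqref{delta}. Since $\bar\rho\le C$, \eqref{e1} yields $\|u_t-\bar\rho_t\|_{L^1}^2\le CH(t)$. The $L^1$ contraction yields $\|\bar\rho_t-\rho_t\|_{L^1}\le C\eta$. It remains to let $\eta\to0$.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:app}

\subsection{The kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $\nu=(\beta-d)/2>1$. The transform $\widehat V(\xi)$ is a multiple of $|\xi|^\nu K_\nu(|\xi|)$, where $K_\nu$ is the modified Bessel function. Its standard integral representation \cite{Wa} gives
\[
\widehat V(\xi)=e^{-|\xi|}A(|\xi|),\qquad A(s)=c\int_0^\infty e^{-t}\big(t(t+2s)\big)^{\nu-1/2}\diff t .
\]
We have $0<A(s)\le C\br{s}^\nu$ and $|A^{(k)}(s)|\le C_ks^{-k}A(s)$. In particular (i) holds.

For (ii), write $K=K^{ij}$ and $M=\widehat K/\widehat V=-\xi_i\partial_j\log\widehat V$. Then $M(0)=0$, and $|\nabla^kM(\xi)|\le C_k|\xi|^{1-k}$ for $|\xi|\ge1$. Choose the integer $J$ with $\lambda\le2^J<2\lambda$, and define $Q$ by $\widehat Q=\chi(2^{-J}\cdot)M$. The transform of $K-Q*V$ is $(1-\chi(2^{-J}\cdot))\widehat K$. Its norm in the Sobolev space $H^d$ is at most $Ce^{-\lambda/2}$, which bounds $\|K-Q*V\|_{L^1}$ as claimed. Next,
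\[
\widehat Q=\chi M+\sum_{l=1}^J\big(\chi(2^{-l}\cdot)-\chi(2^{1-l}\cdot)\big)M .
\]
The $l$-th term of the sum equals $2^lM_l(2^{-l}\xi)$, where the $M_l$ are supported in $B_2$ and bounded in every $C^k$. Its inverse transform therefore has norm at most $C2^l$ in $L^1(\br{z}\diff z)$. These norms sum to at most $C\lambda$. For the first term, Wiener's lemma \cite{Ru} provides $F\in L^1$ with $\widehat F\,\widehat V=1$ on $B_2$. Since $\br{z}V$ and $\br{z}K$ are integrable, the functions
\[
\chi M=\chi\widehat K\widehat F,\qquad \nabla(\chi M)=\nabla(\chi\widehat K)\widehat F-\chi\widehat K\,\nabla\widehat V\,\widehat F^2
\]
are Fourier transforms of integrable functions. Thus the inverse transform of $\chi M$ belongs to $L^1(\br{z}\diff z)$. Finally, $\int Q=M(0)=0$.

Property (iii) is the self-decomposability of Student's law \cite{Ha}, and we recall a short argument. The density $V$ is that of $\sqrt S\,Z$, where $Z$ is a standard Gaussian vector and $1/(2S)$ is an independent gamma variable of parameter $\nu$. By Dufresne's identity \cite{Du}, $S$ has the law of $\int_0^\infty e^{2(\mathrm B_t-\nu t)}\diff t$, with $\mathrm B$ a Brownian motion. Let $s=\eps'/\eps$, and split the integral at the first time at which $e^{\mathrm B_t-\nu t}=s$. The strong Markov property shows that $S$ has the law of $s^2S+S'$, with $S'\ge0$ independent of $S$. Hence $V$ is the convolution of $V_s$ with the law of $\sqrt{S'}Z$, and (iii) follows by scaling.
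\end{proof}

\subsection{The fast diffusion equation}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
For $\varphi\in C_c^\infty$, H\"older's inequality gives
\begin{equation}\label{trace}
\Big|\int\varphi\,\rho^j_t-\int\varphi\diff\rho_0^j\Big|\le t\,\|\Delta\varphi\|_{L^{1/(1-m)}} .
\end{equation}
The $\rho^j$ are locally bounded and equicontinuous on $(0,\infty)\times\Rd$. By \eqref{trace}, every locally uniform limit of a subsequence has initial trace $\rho_0$, and so equals $\rho$. Since mass is conserved, Scheff\'e's lemma gives $\rho^j_\tau\to\rho_\tau$ in $L^1$. The contraction property makes this convergence uniform for $t\ge\tau$. Finally, if $t_j\to0$, then $\rho^j_{t_j}\to\rho_0$ narrowly by \eqref{trace}, and also $\rho_{t_j}\to\rho_0$. This gives the uniform convergence in $\dBL$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Fix $x_0\in\Rd$. No constant below depends on $x_0$. Integrating the inequality $\rho_0(x)\ge(\ell(x_0)+L|x-x_0|)^{-2/(1-m)}$ gives $\int\rho_0\ge C^{-1}\ell(x_0)^{d-2/(1-m)}$. Hence $\inf\ell>0$, and $\rho$ is bounded.

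\smallskip
\noindent\underline{Barriers.} The function $A_1(t)|x-x_0|^2+A_0(t)$ solves the second equation in \eqref{peq} if
\[
A_1'=-2m\Big(\frac2{1-m}-d\Big)A_1^2,\qquad A_0'=2dm\,A_1A_0 .
\]
It corresponds to a Barenblatt solution. With $A_1(0)=2L^2$ and $A_0(0)=2\ell(x_0)^2$, it lies above $p_0=\ell^2$ at time zero. By comparison,
\[
p_t(x_0)\le A_0(t)\le2e^{4dmL^2T}\ell(x_0)^2 .
\]
Thus $\rho_t\ge C^{-1}\rho_0$. In particular, the equation is locally uniformly parabolic up to $t=0$, and $\rho$ is continuous there by the De Giorgi--Nash estimate \cite[Chapter III]{LSU}.

Next let $s=\ell(x_0)/(2L)$, so that $p_0\ge L^2s^2$ on the ball $\{|x-x_0|<s\}$. On this ball consider $\underline p=\alpha(t)(s^2-|x-x_0|^2)^2/s^2$, which vanishes on the boundary. We have $\Delta\underline p\ge-4d\alpha$ and $|\nabla\underline p|^2\le16\alpha\underline p$. Hence $\underline p$ is a subsolution, initially below $p_0$, if
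\[
\alpha'=-\Big(4dm+\frac{16m}{1-m}\Big)\alpha^2,\qquad\alpha(0)=L^2 .
\]
The classical maximum principle gives $p_t(x_0)\ge\alpha(T)s^2$, that is, $\rho_t\le C\rho_0$.

\smallskip
\noindent\underline{Derivatives.} The function $\tilde\rho(t,y)=\rho(t,x_0+\ell(x_0)y)/\rho_0(x_0)$ solves \eqref{FDE} on $(0,T]\times B_{1/(2L)}$. It is bounded above and below by positive constants, and its datum has a bounded Lipschitz constant. By the De Giorgi--Nash estimate up to the initial time, there is $\theta\in(0,\frac12)$ such that $\tilde\rho$ is uniformly $2\theta$-H\"older in $y$ and $\theta$-H\"older in $t$ on $[0,T]\times B_{1/(4L)}$. It follows that $|\rho_t(x)-\rho_t(x')|\le C\rho_0(x)|x-x'|^\theta$ for $|x-x'|\le1$, which completes (i).

On a backward parabolic cylinder with vertex $(t,0)$ and radius a small multiple of $\sqrt t$, the oscillation of $\tilde\rho$ is at most $Ct^\theta$. Interior Schauder estimates \cite{LSU} for $\tilde\rho-\tilde\rho(t,0)$ then give $|\nabla^k\tilde\rho(t,0)|\le Ct^{\theta-k/2}$ for $k=1,2,3$. In the original variables,
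\begin{equation}\label{schauder}
|\nabla^kp_t|\le Ct^{\theta-k/2}\,\ell^{\,2-k},\qquad k=1,2,3 .
\end{equation}
Interpolation between $k=2$ and $k=3$ gives (ii).

\smallskip
\noindent\underline{Proof of (iii).} The rescaled data are now bounded in every $C^k$. By the Schauder estimates up to $t=0$, $\rho$ is smooth on $[0,T]\times\Rd$ and \eqref{schauder} holds without the power of $t$. In particular $Y=m\Delta p$ is bounded. Differentiating \eqref{peq} and using $|\nabla^2p|^2\ge(\Delta p)^2/d$ for the Euclidean norm, we obtain
\[
\partial_tY\le m\,p\Delta Y-2m\,b\cdot\nabla Y-Y^2/a .
\]
Thus $Z=Y-a/(t+\tau)$ satisfies $\partial_tZ\le m\,p\Delta Z-2m\,b\cdot\nabla Z$ wherever it is positive, and $Z\le0$ at $t=0$. Since $p\le C\br{x}^2$ and $|b|\le C\br{x}$, we can compare $Z$ with arbitrarily small multiples of $e^{Ct}\br{x}^2$. This gives $Z\le0$.
\end{proof}

\begin{thebibliography}{99}

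\bibitem{AB} D.~G. Aronson and P.~B\'enilan. R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$. \emph{C. R. Acad. Sci. Paris S\'er. A-B}, 288:A103--A105, 1979.

\bibitem{BBG} S.~Banerjee, K.~Balasubramanian, and P.~Ghosal. Improved finite-particle convergence rates for Stein variational gradient descent. arXiv:2409.08469.

\bibitem{BC} P.~B\'enilan and M.~G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, pages 23--39. Johns Hopkins University Press, 1981.

\bibitem{BF} H.~Brezis and A.~Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.}, 62:73--97, 1983.

\bibitem{BE} M.~Burger and A.~Esposito. Porous medium equation and cross-diffusion systems as limit of nonlocal interaction. \emph{Nonlinear Anal.}, 235, 2023.

\bibitem{CCP} J.~A. Carrillo, K.~Craig, and F.~S. Patacchini. A blob method for diffusion. \emph{Calc. Var. Partial Differential Equations}, 58, 2019.

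\bibitem{CESW} J.~A. Carrillo, A.~Esposito, J.~Skrzeczkowski, and J.~S.-H. Wu. Nonlocal particle approximation for linear and fast diffusion equations. arXiv:2408.02345.

\bibitem{CEW} J.~A. Carrillo, A.~Esposito, and J.~S.-H. Wu. Nonlocal approximation of nonlinear diffusion equations. \emph{Calc. Var. Partial Differential Equations}, 63, 2024.

\bibitem{CJT} K.~Craig, M.~Jacobs, and O.~Turanova. Nonlocal approximation of slow and fast diffusion. arXiv:2312.11438.

\bibitem{CM} K.~Craig and C.~Murphy. Random blob methods for diffusion. arXiv:2608.14914.

\bibitem{DK} B.~E.~J. Dahlberg and C.~E. Kenig. Non-negative solutions to fast diffusions. \emph{Rev. Mat. Iberoamericana}, 4:11--29, 1988.

\bibitem{DaK} P.~Daskalopoulos and C.~E. Kenig. \emph{Degenerate Diffusions}. European Mathematical Society, 2007.

\bibitem{DGW} Y.~Deng, W.~Gangbo, and L.~Wang. Convergence of implicit particle methods for Wasserstein gradient flows. arXiv:2611.32784.

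\bibitem{Du} D.~Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.}, pages 39--79, 1990.

\bibitem{Ha} C.~Halgreen. Self-decomposability of the generalized inverse Gaussian and hyperbolic distributions. \emph{Z. Wahrsch. Verw. Gebiete}, 47:13--17, 1979.

\bibitem{HP} M.~A. Herrero and M.~Pierre. The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$. \emph{Trans. Amer. Math. Soc.}, 291:145--158, 1985.

\bibitem{KP} I.~Kim and S.~Park. Convergence of particle systems to the porous medium equation in the full moderate interaction regime. arXiv:2612.15945.

\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LT} C.~Lattanzio and A.~E. Tzavaras. Relative entropy in diffusive relaxation. \emph{SIAM J. Math. Anal.}, 45:1563--1584, 2013.

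\bibitem{LMG} P.-L. Lions and S.~Mas-Gallic. Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 332:369--376, 2001.

\bibitem{Oe} K.~Oelschl\"ager. Large systems of interacting particles and the porous medium equation. \emph{J. Differential Equations}, 88:294--346, 1990.

\bibitem{Ru} W.~Rudin. \emph{Fourier Analysis on Groups}. Interscience, 1962.

\bibitem{Va} J.~L. V\'azquez. \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}. Oxford University Press, 2006.

\bibitem{Wa} G.~N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Cambridge University Press, second edition, 1944.

\bibitem{Yu} V.~I. Yudovich. Non-stationary flows of an ideal incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.}, 3:1032--1066, 1963.

\end{thebibliography}

\end{document}
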